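\documentclass[]{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremquote}{Theorem}
\newtheorem*{propositionquote}{Proposition}
\newtheorem*{corollaryquote}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Mqn}{\mathcal{M}_{q,n}}
\newcommand{\Hqn}{\mathcal{H}_{q,n}}
\newcommand{\Bqn}{\mathcal{B}_{q,n}}
\newcommand{\Cqn}{\mathcal{C}_{q,n}}
\newcommand{\Nsm}{\mathcal{N}^{\mathrm{sm}}_{q,n}}
\def\bA{\mathbb A}
\def\bP{\mathbb P}
\def\bC{\mathbb C}
\def\bN{\mathbb N}
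\def\cO{\mathcal O}
\def\fm{\mathfrak m}

\begin{document}

\title{Smoothable commuting nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety $\Bqn$ of subschemes of $\bA^q$ that are supported at the origin and are limits of $n$ distinct points. Its points are the conjugacy classes of cyclic $q$-tuples of commuting nilpotents that are limits of diagonalizable tuples. For $q=2$ it is irreducible of dimension $n-1$, by a theorem of Brian\c{c}on. We prove that for every $q\ge 3$ and every $n$ beyond an absolute constant, in any characteristic, $\Bqn$ has dimension $q(n-1)-1$. Thus all $n$ points can collide in codimension one. Moreover, $\Bqn$ has at least $n^{cn^{1/3}}$ irreducible components of this dimension, for an absolute constant $c>0$. It follows that the rank of the class group of the normalized smoothable component of the Hilbert scheme grows faster than any power of $n$.
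\end{abstract}

\maketitle

\section{Introduction}

Every pair of commuting matrices is a limit of simultaneously diagonalizable pairs \cite{MT,G}. Every pair of commuting nilpotents is a limit of \emph{regular} pairs, in which one of the matrices has a single Jordan block \cite{Bar,Bas,P}. On the Hilbert scheme of the plane these facts correspond to the theorems of Fogarty \cite{F} and Brian\c{c}on \cite{Br}: all finite subschemes are smoothable, and the curvilinear ones are dense among those supported at a point. Both theorems fail in three or more variables \cite{I72}. The regular $q$-tuples are nevertheless well behaved for every $q$. Haboush and Hyeon \cite{HH} showed that their conjugacy classes form an affine space bundle $\Mqn$ over $\bP^{q-1}$, of dimension $(q-1)(n-1)$, which is open in the punctual Hilbert scheme.

In this article we ask how much larger than $\Mqn$ the family of all collisions of $n$ points is. Let $k$ be an algebraically closed field. Let $\Hqn\subset\Hilb^n\bA^q$ be the smoothable component, and let $\Bqn\subset \Hqn$ be the locus of subschemes supported at the origin. For $n\ge2$ one has
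\begin{equation}\label{E:bounds}
(q-1)(n-1)\ \le\ \dim\Bqn\ \le\ q(n-1)-1 .
\end{equation}
The left side is $\dim\Mqn$, and over $\bC$ Gaffney \cite[Theorem~3.5]{Ga} proved that no component of $\Bqn$ is smaller. The right side is attained exactly when $\Hqn$ contains a \emph{punctual divisor}, that is, a prime divisor all of whose members have one-point support. The number $\dim\Bqn$ also enters the construction of $n$-regular maps by Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite[Section~1.3]{BJJM}.

In characteristic zero the lower bound is the true value for $q=3$ and $n\le 11$ \cite{JK}. Iarrobino showed that it is not the true value in general \cite{I83,I84}. For instance, compressed Gorenstein algebras in three variables are smoothable, and those of odd socle degree move in families of dimension $3n-\Theta(n^{2/3})$. Douvropoulos, Jelisiejew, N{\o}dland and Teitler \cite{DJNT} found large families in $\mathcal B_{3,n}$ for $n\le95$ by a computer calculation with initial ideals of points. The work closest to ours is that of Ercan \cite{E}. It exhibits a punctual divisor in $\mathcal H_{3,96}$ \cite[Theorem~6.1]{E} and further ones in dimension four, and uses them to disprove conjectures of Haiman. Adding distinct points to these examples produces divisors for all greater lengths, but those divisors are no longer punctual. We shall determine $\dim\Bqn$ for all large $n$ and show that punctual divisors are very numerous. The remainder of the introduction describes the argument section by section.

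Section~\ref{S:fibre} sets up the dictionary with commuting matrices. In Section~\ref{S:taut} we call a finite set $Z\subset\bA^q$ \emph{taut} if translations and dilations are the only first order motions of $Z$ that preserve the leading forms of its equations. We then prove the following criterion (Corollary~\ref{C:taut}).

\begin{propositionquote}
If $Z\subset\bA^q$ is a taut set of $n\ge2$ points, then $\Bqn$ has a component of dimension $q(n-1)-1$. The Hilbert function of its general member is the $h$-vector of $Z$.
\end{propositionquote}

The set $Z$ is not required to be in general position. This freedom is what allows us to reach every large $n$, and to do so in many ways.

The next three sections construct taut sets in $\bA^3$. In Section~\ref{S:grids} we treat subsets of a grid. For these, the relevant linear equations split according to the three coordinate directions, and the dimension of the solution space is bounded by the number of repetitions in a planar pattern $G$. In Section~\ref{S:general} we show that if $G$ has few repetitions compared with its size, then adding general points destroys all the nontrivial solutions. In Section~\ref{S:patterns} we show that a sparse random pattern has the required properties. Our main theorem is proved in Section~\ref{S:main}.

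\begin{theoremquote}
There are absolute constants $c>0$ and $n_0$ such that, for all $q\ge3$ and $n\ge n_0$ and in every characteristic,
\[
\dim\Bqn=q(n-1)-1 ,
\]
and $\Bqn$ has at least $n^{cn^{1/3}}$ irreducible components of this dimension.
\end{theoremquote}

Finally, Section~\ref{S:consequences} contains the consequences.

\begin{corollaryquote}
Let $q\ge3$ and $n\ge n_0$. The nilpotent $q$-tuples of $n\times n$ matrices that are limits of simultaneously diagonalizable tuples form a variety of dimension $n^2+(q-1)n-q-1$. The class group of the normalization of $\Hqn$ has rank at least $n^{cn^{1/3}}$.
\end{corollaryquote}

By contrast, the Hilbert--Chow morphism of the plane has a single exceptional divisor for every $n\ge2$.

\section{The variety $\Bqn$ and commuting nilpotents}\label{S:fibre}

Throughout, $n\ge 2$ and $P=k[x_1,\dots,x_q]$. We write $P_{\le j}$ for the space of polynomials of degree at most $j$, and $\fm=\langle x_1,\dots,x_q\rangle$. Closed subsets are given their reduced structure.

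\begin{definition}
The \emph{smoothable component} $\Hqn\subset\Hilb^n\bA^q$ is the closure of the locus of reduced subschemes. We let $\Bqn\subset\Hqn$ be the closed set of subschemes supported at the origin. The \emph{Hilbert function} of $W\in\Bqn$ is $j\mapsto\dim_k \fm^j\cO_W/\fm^{j+1}\cO_W$.
\end{definition}

The variety $\Hqn$ is irreducible of dimension $qn$. Translation gives an injective morphism $\bA^q\times\Bqn\to\Hqn$ whose image contains no reduced subscheme. This proves the upper bound in \eqref{E:bounds}. It also shows that each component of $\Bqn$ of dimension $q(n-1)-1$ sweeps out a punctual divisor, and that different components sweep out different divisors.

\begin{definition}
Let $\Cqn$ be the closure of the set of simultaneously diagonalizable $q$-tuples of $n\times n$ matrices, and let $\Nsm\subset\Cqn$ be the closed set of nilpotent tuples.
\end{definition}

\begin{proposition}\label{P:matrices}
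We have $\dim\Nsm\le n^2+(q-1)n-q-1$. The number of components of $\Nsm$ of this dimension is at least the number of components of $\Bqn$ of dimension $q(n-1)-1$.
\end{proposition}

\begin{proof}
A commuting tuple with a cyclic vector is the same as a subscheme $W\in\Hilb^n\bA^q$ with a basis of $\cO_W$. Such data therefore form a principal $\GL_n$-bundle over $\Hilb^n\bA^q$. The ideal of $W$ is the annihilator of $k^n$, so it does not depend on the cyclic vector, and the cyclic vectors of a cyclic tuple form a dense open subset of $k^n$. Hence, for an irreducible closed $Y\subset\Hilb^n\bA^q$, the cyclic tuples with annihilator in $Y$ form an irreducible set $N(Y)$ of dimension $\dim Y+n^2-n$. Different $Y$ give sets with different closures.

The closure of $N(\Hqn)$ is $\Cqn$, which thus has dimension $n^2+(q-1)n$. Adding scalar matrices gives an injective morphism $\bA^q\times\Nsm\to\Cqn$ that is not dominant, and the inequality follows. If $Y\subset\Bqn$ has dimension $q(n-1)-1$, then $N(Y)\subset\Nsm$ attains the bound.
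\end{proof}

\section{Taut sets and punctual divisors}\label{S:taut}

Let $Z\subset\bA^q$ be a set of $n$ distinct points, with ideal $I(Z)$. Its \emph{$h$-vector} is
\[
h_Z(j)=\dim P_{\le j}|_Z-\dim P_{\le j-1}|_Z .
\]
A \emph{vector field on $Z$} is an expression $v=\sum v^i\partial_i$, where the $v^i$ are functions $Z\to k$. For $f\in P$ it defines a function $vf$ on $Z$. The vector fields on $Z$ form the tangent space to $\Hilb^n\bA^q$ at $Z$.

\begin{definition}\label{D:taut}
A vector field $v$ on $Z$ is \emph{lowering} if $vf\in P_{\le j-1}|_Z$ for all $j$ and all $f\in I(Z)\cap P_{\le j}$. We denote the space of lowering fields by $L(Z)$. The fields
\begin{equation}\label{E:trivial}
\xi=\sum_i(ax_i+b_i)\partial_i\qquad(a,b_i\in k)
\end{equation}
and their restrictions are called \emph{trivial}. The set $Z$ is \emph{taut} if every lowering field on $Z$ is trivial.
\end{definition}

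Trivial fields are lowering, because $\xi f-ajf\in P_{\le j-1}$ for $f\in P_{\le j}$. Lowering fields are the embedded first order deformations of degree $-1$ of the cone over $Z\subset\bP^q$, whose study goes back to Pinkham \cite{Pi}.

Smoothing an ideal by exhibiting it as an initial ideal of points is a familiar device \cite{CEVV,DJNT}. We combine it with the degeneration of the graph of a torus action, an idea from the theory of the Bia{\l}ynicki-Birula decomposition \cite{Dr}. For other uses of that decomposition on the Hilbert scheme, see \cite{J19}.

\begin{proposition}\label{P:criterion}
For every set $Z\subset\bA^q$ of $n$ points, $\Bqn$ contains an irreducible constructible subset of dimension at least $qn-\dim L(Z)$, all of whose members have Hilbert function $h_Z$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of standard monomials of $I(Z)$ for a term order refining the degree. The elements of $\mathcal S$ of degree at most $j$ form a basis of $P_{\le j}|_Z$. The subschemes $W$ for which $\mathcal S$ is a basis of $\cO_W$ form an affine open subscheme $\mathcal U\subset\Hilb^n\bA^q$. Its coordinate ring is generated by the functions $c_{\mu\nu}$ defined by
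\[
\mu\equiv\sum_{\nu\in\mathcal S}c_{\mu\nu}(W)\,\nu \pmod{I(W)},
\]
where $\mu$ runs over all monomials \cite[Chapter~18]{MS}. Call $w=\deg\mu-\deg\nu$ the \emph{weight} of $c_{\mu\nu}$. Dilation by $t\in k^*$ preserves $\mathcal U$, and $c_{\mu\nu}(tW)=t^wc_{\mu\nu}(W)$. The coordinates of negative weight vanish at $Z$, so $Z_0=\lim_{t\to0}tZ$ exists in $X=\mathcal U\cap\Hqn$.

Let $\Gamma\subset X\times X\times\bA^1$ be the closure of $\{(W,tW,t):W\in X,\ t\ne0\}$. It is irreducible of dimension $qn+1$. Its fibre $\Gamma_0$ over $t=0$ is therefore of pure dimension $qn$, and it contains $(Z,Z_0)$. At every point $(W,W',t)$ of $\Gamma$ we have
\[
c_{\mu\nu}(W')=t^wc_{\mu\nu}(W)\quad\text{if }w\ge0,\qquad
c_{\mu\nu}(W)=t^{-w}c_{\mu\nu}(W')\quad\text{if }w\le0 .
\]
So for $(W,W')\in\Gamma_0$, the coordinates of positive weight vanish at $W'$, those of negative weight vanish at $W$, and those of weight zero agree at $W$ and $W'$.

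By the first of these facts, $\fm^j\cO_{W'}$ has as a basis the elements of $\mathcal S$ of degree at least $j$. Hence $W'\in\Bqn$, and its Hilbert function is $h_Z$.

By the other two, the fibre over $Z_0$ of the second projection $\Gamma_0\to X$ is contained in the closed subscheme $F\subset\mathcal U$ defined by $c_{\mu\nu}=c_{\mu\nu}(Z)$ for all coordinates of weight $w\le 0$. Let $v$ be tangent to $F$ at $Z$, and let $\dot c_{\mu\nu}$ be the derivative of $c_{\mu\nu}$ along $v$. Put $f_\mu=\mu-\sum_\nu c_{\mu\nu}(Z)\nu$. Differentiating the congruence that defines the coordinates gives
\[
vf_\mu=\sum_\nu\dot c_{\mu\nu}\,\nu\quad\text{on }Z ,
\]
and only terms with $\deg\nu<\deg\mu$ occur. The $f_\mu$ with $\deg\mu\le j$ span $I(Z)\cap P_{\le j}$, so $v$ is lowering. Thus the fibre has dimension at most $\dim L(Z)$ at $(Z,Z_0)$.

Now take a component of $\Gamma_0$ through $(Z,Z_0)$. By the theorem on the dimension of fibres, its image under the second projection has dimension at least $qn-\dim L(Z)$.
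\end{proof}

\begin{corollary}\label{C:taut}
If $Z\subset\bA^q$ is a taut set of $n$ points, then $\Bqn$ has a component of dimension $q(n-1)-1$ whose general member has Hilbert function $h_Z$.
\end{corollary}

\begin{proof}
Here $\dim L(Z)\le q+1$. Apply Proposition~\ref{P:criterion} and the upper bound in \eqref{E:bounds}.
\end{proof}

\begin{lemma}\label{L:embed}
A taut set $Z\subset\bA^3$ remains taut, with the same $h$-vector, in $\bA^q\supset\bA^3\times\{0\}$ for every $q\ge3$.
\end{lemma}

\begin{proof}
The spaces $P_{\le j}|_Z$ do not change. Let $v$ be lowering in $\bA^q$. For $i>3$ we have $x_i\in I(Z)\cap P_{\le1}$, so $v^i$ is constant. The first three components of $v$ form a lowering field in $\bA^3$, which is trivial. Since $x_i=0$ on $Z$ for $i>3$, the field $v$ has the form \eqref{E:trivial}.
\end{proof}

\section{Preliminary results on subsets of a grid}\label{S:grids}

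In Sections \ref{S:grids} to \ref{S:patterns} we take $q=3$, and we also write $x,y,z$ for $x_1,x_2,x_3$. We order $\bN^3$ coordinatewise, write $|\gamma|=\gamma_1+\gamma_2+\gamma_3$, and let $e_1,e_2,e_3$ be the unit vectors. A \emph{staircase} is a finite subset of $\bN^3$ that is closed under passing to smaller elements.

Fix distinct elements $a_0,a_1,\dots$ of $k$, and identify $\gamma\in\bN^3$ with the point $(a_{\gamma_1},a_{\gamma_2},a_{\gamma_3})$ of $\bA^3$. This turns a staircase into the classical lifting of a monomial ideal to a set of points \cite{Ha}. Put
\[
\varphi_j(x)=\prod_{i<j}(x-a_i),\qquad
\varphi_\alpha=\varphi_{\alpha_1}(x)\,\varphi_{\alpha_2}(y)\,\varphi_{\alpha_3}(z).
\]
The $\varphi_\alpha$ with $|\alpha|\le j$ form a basis of $P_{\le j}$, and $\varphi_\alpha(\gamma)\ne0$ if and only if $\alpha\le\gamma$. By triangularity, every staircase $D$ has the following properties.
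\begin{enumerate}
\item[(N1)] The $\varphi_\gamma$ with $\gamma\in D$ form a basis of the functions on $D$. The coefficient $\omega_\gamma(\lambda)$ of $\varphi_\gamma$ in a function $\lambda$ depends only on the values of $\lambda$ at the points $\le\gamma$.
\item[(N2)] The $\varphi_\gamma$ with $\gamma\notin D$ and $|\gamma|\le j$ form a basis of $I(D)\cap P_{\le j}$. In particular, $h_D(j)$ is the number of $\gamma\in D$ with $|\gamma|=j$.
\end{enumerate}
The same is true if a different sequence of nodes is used for each variable.

Fix $d\ge2$ and let $\Delta=\{\alpha\in\bN^3:|\alpha|=d\}$.

\begin{definition}\label{D:pattern}
A \emph{pattern} is a subset $G\subset\Delta$ that contains every $\alpha\in\Delta$ with $\max_i\alpha_i\ge d-1$. To a pattern we associate the staircase and the vector space
\[
D_G=\{\gamma:|\gamma|\le d\}\setminus G,\qquad
V=\operatorname{span}\{\varphi_\alpha:\alpha\in G\}=I(D_G)\cap P_{\le d}.
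\]
We let $K$ be the space of vector fields $v$ on $D_G$ such that $vf\in P_{\le d-1}|_{D_G}$ for all $f\in V$.
\end{definition}

By (N2), restriction to $D_G$ is injective on $P_{\le d-1}$. So each $v\in K$ determines a linear map
\[
T_v:V\to P_{\le d-1},\qquad T_vf=vf\ \text{ on }D_G .
\]

\begin{definition}\label{D:repetition}
For $i\in\{1,2,3\}$ and $1\le m\le d$, the \emph{row} $R_{i,m}$ consists of the $m+1$ points $\alpha\in\Delta$ with $\alpha_i=d-m$. A \emph{shift} is a triple $(i,m,\delta)$ with $\delta\in\bN^3$, $\delta_i=0$ and $1\le|\delta|\le d-m$. Its vector is $\tau=\delta-|\delta|e_i$, so that $R_{i,m}+\tau\subset R_{i,m+|\delta|}$. The shift is a \emph{repetition} of $G$ if
\[
(G\cap R_{i,m})+\tau\subset G .
\]
We let $r(G)$ denote the number of repetitions. Finally, for $\beta\in\Delta$ we put
\[
G_\beta=\{\alpha\in G:\alpha_j>\beta_j\text{ for two values of }j\}.
\]
\end{definition}

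\begin{lemma}\label{L:split}
Let $v$ be any vector field on $D_G$, and let $\alpha\in G$ and $\beta\in\Delta\setminus G$. At most one of the three numbers $\omega_\beta(v^i\partial_i\varphi_\alpha)$ is nonzero. If $\alpha\in G_\beta$, all three vanish.
\end{lemma}

\begin{proof}
The polynomial $\partial_i\varphi_\alpha$ vanishes at $\gamma$ unless $\gamma_j\ge\alpha_j$ for both $j\ne i$. By (N1), the $i$th number vanishes unless $\beta_j\ge\alpha_j$ for both $j\ne i$. This condition fails for every $i$ if $\alpha\in G_\beta$. If it held for two values of $i$, we would have $\beta\ge\alpha$ and hence $\beta=\alpha$, which is impossible.
\end{proof}

\begin{proposition}\label{P:K}
For every pattern $G$ we have $\dim K\le 3d+r(G)$.
\end{proposition}

\begin{proof}
A field $v$ lies in $K$ if and only if $\omega_\beta(v\varphi_\alpha)=0$ for all $\alpha\in G$ and $\beta\in\Delta\setminus G$. By Lemma~\ref{L:split}, $K=\bigoplus_i K_i\partial_i$, where $K_i$ is the space of functions $\lambda$ on $D_G$ with $\lambda\partial_i\in K$. By symmetry it suffices to show that $\dim K_1$ is at most $d$ plus the number of repetitions with $i=1$.

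For $\lambda\in K_1$ let $U=T_{\lambda\partial_1}\varphi_d(x)$. Thus $U\in P_{\le d-1}$ agrees with $\lambda\varphi_d'(x)$ on $D_G$. Since $de_1\in G$, every point of $D_G$ has $x\in\{a_0,\dots,a_{d-1}\}$, where $\varphi_d'$ does not vanish. So $\lambda\mapsto U$ is injective. Put
\[
\Pi_m=\varphi_d(x)/\varphi_{d-m}(x)=(x-a_{d-1})\cdots(x-a_{d-m}),
\]
and filter $K_1=F_0\supset F_1\supset\dots\supset F_d=0$ by letting $F_m$ consist of those $\lambda$ for which $\Pi_m$ divides $U$. For $\lambda\in F_{m-1}$ write
\[
U=\Pi_{m-1}U_1,\qquad u(y,z)=U_1(a_{d-m},y,z).
\]
Then $\deg U_1\le d-m$, and $\lambda\mapsto u$ embeds $F_{m-1}/F_m$ in $k[y,z]$.

Fix a term order on $k[y,z]$. We claim that if $u$ is nonconstant with leading monomial $y^{\delta_2}z^{\delta_3}$, then $(1,m,\delta)$ is a repetition, where $\delta=(0,\delta_2,\delta_3)$. The dimension of a space of polynomials is the number of leading monomials that occur in it. So the claim bounds $\dim F_{m-1}/F_m$ by one plus the number of repetitions $(1,m,\delta)$, and summing over $m$ completes the proof.

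To prove the claim, let $\alpha=(d-m,\alpha_2,\alpha_3)\in G$ and put $\alpha'=(0,\alpha_2,\alpha_3)$. The polynomial $T_{\lambda\partial_1}\varphi_\alpha$ agrees on $D_G$ with
\[
\lambda\,\varphi_{d-m}'(x)\,\varphi_{\alpha_2}(y)\,\varphi_{\alpha_3}(z).
\]
This function vanishes outside $E=\{\gamma\in D_G:\gamma\ge\alpha'\}$, so by (N1) its expansion involves only those $\varphi_\gamma$ with $\gamma\ge\alpha'$. Hence
\[
T_{\lambda\partial_1}\varphi_\alpha=\Theta\,\varphi_{\alpha_2}(y)\,\varphi_{\alpha_3}(z),\qquad\deg\Theta\le d-m-1,
\]
and $\lambda\varphi'_{d-m}=\Theta$ on $E$. Since $\alpha\notin D_G$, every $\gamma\in E$ has $\gamma_1<d-m$. At such points $\varphi_d'=\Pi_m\varphi'_{d-m}$ and $\Pi_{m-1}\ne0$. It follows that $U=\Pi_m\Theta$ on $E$, and that
\[
\Psi=U_1-(x-a_{d-m})\Theta
\]
is a polynomial of degree at most $d-m$ vanishing on $E$.

Now $E-\alpha'$ is a staircase, and $E$ is the corresponding set of points for the node sequences $(a_i)$, $(a_{\alpha_2+i})$, $(a_{\alpha_3+i})$. Let $\tilde\varphi_\gamma$ be the basis polynomials for these nodes. By (N2), $\Psi$ is a linear combination of the $\tilde\varphi_\gamma$ with $|\gamma|\le d-m$ and $\gamma+\alpha'\notin D_G$. These are the $\gamma$ with
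\[
|\gamma|=d-m,\qquad\gamma+\alpha'\in G .
\]
Set $x=a_{d-m}$. Then $\Psi$ becomes $u$, and $\tilde\varphi_\gamma$ becomes a scalar multiple of a polynomial with leading monomial $y^{\gamma_2}z^{\gamma_3}$. These monomials are distinct, because $|\gamma|$ is fixed. Therefore $(\gamma_2,\gamma_3)=(\delta_2,\delta_3)$ for one of these $\gamma$. For that $\gamma$ we have $\alpha+\tau=\gamma+\alpha'\in G$, which proves the claim.
\end{proof}

\section{Taut sets from grids and general points}\label{S:general}

The staircase $D_G$ itself is not taut when $d$ is large, since the nodes in each coordinate can be moved independently. We now remove all such motions by adding general points.

For $w\in\bA^3$ let $\epsilon_w\in V^*$ be evaluation at $w$. Let $J_w\subset V^*$ be the span of $\epsilon_w$ and the three functionals $f\mapsto\partial_if(w)$, and let $\Omega\subset\bA^3$ be the open set on which $\dim J_w=4$.

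\begin{lemma}\label{L:operator}
The set $\Omega$ is nonempty. Let $T:V\to P_{\le d-1}$ be a linear map such that $\epsilon_w\circ T\in J_w$ for all $w\in\Omega$. Then $T=T_\xi$ for a trivial field $\xi$.
\end{lemma}

\begin{proof}
Regard the elements of $V$ as forms of degree $d$ on $\bP^3$. Since $G$ is a pattern, $V$ contains the products of $\varphi_{d-1}(x)$ with $x-a_{d-1}$, $y-a_0$ and $z-a_0$. Away from the surface $Y_1\subset \bP^3$ defined by $\varphi_{d-1}(x)$, these three forms define the projection from the point $o_1=(a_{d-1},a_0,a_0)$. Define $Y_2,Y_3$ and $o_2,o_3$ in the same way.

No two of the $Y_i$ have a common component. So outside a closed subset $\Xi\subset\bP^3$ of codimension at least two, each point avoids $Y_i$, $Y_j$ and the line $o_io_j$ for some $i\ne j$. At such a point the projections from $o_i$ and $o_j$ together have injective differential. Hence every point of $\bP^3\setminus\Xi$ has local coordinates of the form $f/g$, where $f,g\in V$ and $g$ does not vanish at the point. In particular $\Omega\ne\emptyset$.

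By hypothesis there are a vector field $\xi$ and a function $\theta$, both regular on $\Omega$, such that $Tf=\xi f+\theta f$ for all $f\in V$. For $f,g\in V$ with $g\ne0$ we get
\[
\xi(f/g)=\frac{g\,Tf-f\,Tg}{g^2}.
\]
The numerator has degree at most $2d-1$. Thus, where the form $g$ is nonzero, $\xi(f/g)$ is regular and lies in the ideal of the plane at infinity. So $\xi$ is a section of $T_{\bP^3}(-1)$ on $\bP^3\setminus\Xi$, and hence on $\bP^3$. By the Euler sequence these sections are precisely the fields \eqref{E:trivial}.

With $a$ as in \eqref{E:trivial} we have $T_\xi f=\xi f-adf$. So $T-T_\xi$ is multiplication by a rational function. This function multiplies the coprime polynomials $\varphi_d(x),\varphi_d(y)\in V$ into $P_{\le d-1}$. It is therefore a polynomial, and it is zero for degree reasons.
\end{proof}

\begin{proposition}\label{P:general}
Let $G$ be a pattern and $s$ a positive integer such that
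\begin{equation}\label{E:s}
3d+r(G)\le s,\qquad |G_\beta|\ge 2s+3\quad\text{for all }\beta\in\Delta .
\end{equation}
Let $D$ be any staircase that contains $D_G$ and is disjoint from $G$. For general points $w_1,\dots,w_s\in\bA^3$, the set $Z=D\cup\{w_1,\dots,w_s\}$ is taut. Its $h$-vector is given by $h_Z(d)=h_D(d)+s$ and $h_Z(j)=h_D(j)$ for $j\ne d$.
\end{proposition}

\begin{proof}
We have $\dim K\le s$ by Proposition~\ref{P:K}, and $\dim V\ge 2s+3$. For $w\in\Omega$ put
\[
S_w=J_w+\{\epsilon_w\circ T_v:v\in K\},\qquad K_w=\{v\in K:\epsilon_w\circ T_v\in J_w\}.
\]
Then $\dim S_w\le s+4$. Write $\epsilon_j=\epsilon_{w_j}$. General points $w_1,\dots,w_s\in\Omega$ satisfy the following conditions.
\begin{enumerate}
\item For each $\beta\in\Delta$, the $\epsilon_j$ are linearly independent on the span of the $\varphi_\alpha$ with $\alpha\in G_\beta$.
\item For each $\gamma\in D$, the $\epsilon_j$ are linearly independent modulo $J_\gamma$.
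\item For each $j$, the $\epsilon_i$ with $i\ne j$ are linearly independent modulo $S_{w_j}$.
\item $\bigcap_jK_{w_j}=\bigcap_{w\in\Omega}K_w$.
\end{enumerate}
Indeed, $m$ general points impose independent conditions on any given space of polynomials of dimension at least $m$. This gives (1) and (2). For a fixed $j$ it gives (3) on a dense open subset of each fibre of $(w_1,\dots,w_s)\mapsto w_j$, hence on a dense constructible subset of $\Omega^s$. As for (4), the $K_w$ are the kernels of a map of vector bundles on $\Omega$. Their intersection is already attained by some $s$ of them, since $\dim K\le s$. By semicontinuity it is attained by $s$ general ones.

Let $V'\subset V$ be the common kernel of the $\epsilon_j$. By (N2) we have $V\subset I(D)$, so $V'\subset I(Z)$. The $w_j$ impose independent conditions on $V$, while $I(D)$ contains no nonzero polynomial of degree less than $d$. The formula for $h_Z$ follows.

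Let $v$ be a lowering field on $Z$, and let $v_0$ be its restriction to $D_G$. For each $f\in V'$ there is a unique $Tf\in P_{\le d-1}$ with $vf=Tf$ on $Z$.

We first show that $v_0\in K$. For $\beta\in\Delta\setminus G$, the functional $f\mapsto\omega_\beta(v_0f)$ on $V$ vanishes on $V'$, so it is a linear combination of the $\epsilon_j$. By Lemma~\ref{L:split} it also vanishes on $\varphi_\alpha$ for $\alpha\in G_\beta$. By (1) it is zero. Hence $v_0\in K$, and $T$ is the restriction of $T_{v_0}$ to $V'$.

Next, for each $j$, the functional
\[
f\mapsto (T_{v_0}f)(w_j)-(vf)(w_j)
\]
lies in $S_{w_j}$ and vanishes on $V'$. By (3) it is a multiple of $\epsilon_j$. So $v_0\in K_{w_j}$ for every $j$. By (4) and Lemma~\ref{L:operator}, $T_{v_0}=T_\xi$ for a trivial field $\xi$. After subtracting $\xi$ from $v$, we may assume that $T=0$. That is, $vf=0$ on $Z$ for all $f\in V'$.

It remains to show that $v=0$. For $\gamma\in D$, the functional $f\mapsto(vf)(\gamma)$ lies in $J_\gamma$ and vanishes on $V'$. By (2) it vanishes on $V$. All coordinates of $\gamma$ are less than $d$, so $\varphi_d(x),\varphi_d(y),\varphi_d(z)\in V$ have independent differentials at $\gamma$. Hence $v(\gamma)=0$. Similarly, $f\mapsto(vf)(w_j)$ is a multiple of $\epsilon_j$ by (3). Since $w_j\in\Omega$, this forces $v(w_j)=0$.
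\end{proof}

\section{More on the patterns $G$}\label{S:patterns}

We need patterns that satisfy \eqref{E:s}. We also want them to avoid the middle of $\Delta$, so that many staircases $D$ are available in Proposition~\ref{P:general}. A random pattern of small density $\rho$ has about $\rho d^2$ elements but only about $\rho^2d^2$ repetitions, and this gap suffices.

\begin{proposition}\label{P:pattern}
For all sufficiently large $d$ there is a pattern $G$ that satisfies \eqref{E:s} with $s=\lceil15d^{9/5}\rceil$, and such that $\min_i\alpha_i\le d/10$ for all $\alpha\in G$.
\end{proposition}

\begin{proof}
Put $\rho=d^{-1/10}$ and $\kappa=\lceil d^{1/5}\rceil$, and let
\[
A=\{\alpha\in\Delta:\min_i\alpha_i\le d/10\},\qquad
C=\{\alpha\in\Delta:\max_i\alpha_i>d-\kappa\}.
\]
For large $d$ we have $C\subset A$ and $|C|\le3\kappa^2$. Let $G$ consist of $C$ together with a random subset of $A\setminus C$, each point being included independently with probability $\rho$. Then $G$ is a pattern contained in $A$.

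Let $\beta\in\Delta$, and suppose without loss of generality that $\beta_1\ge d/3$. For each integer $0\le i\le d/10$ there are $\beta_1-i-1\ge d/5$ points $\alpha\in\Delta$ with $\alpha_1=i$, $\alpha_2>\beta_2$ and $\alpha_3>\beta_3$. All of them lie in $A$. So $|G_\beta|$ is a sum of independent indicator variables with mean $\mu\ge\rho d^2/50$. By Chernoff's inequality it is less than $\mu/2$ with probability at most $e^{-\mu/8}$. Hence, with probability tending to $1$,
\begin{equation}\label{E:large}
|G_\beta|\ge d^{19/10}/100\qquad\text{for all }\beta\in\Delta .
\end{equation}

We now estimate the expectation of $r(G)$. Fix a shift $(i,m,\delta)$ with vector $\tau$. The pairs $\{\alpha,\alpha+\tau\}$ with $\alpha\in R_{i,m}$ are pairwise disjoint, so events concerning different pairs are independent. Call the shift \emph{special} if $m<3\kappa$ and $R_{i,m}+\tau$ meets $C$. There are three cases.

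\emph{Special shifts.} Such a shift is determined by $i$, $m$, a point of $R_{i,m}$ and a point of $C$. So there are at most $81\kappa^4=O(d^{4/5})$ of them.

\emph{Other shifts with $m<\kappa$.} Here $R_{i,m}\subset C\subset G$. For a repetition, $m+1$ given points outside $C$ must lie in $G$, which has probability at most $\rho^{m+1}$. There are at most $d^2$ choices of $\delta$. The expected number of these repetitions is at most
\[
3d^2\sum_{m\ge1}\rho^{m+1}\le 6d^{9/5}.
\]

\emph{Other shifts with $m\ge\kappa$.} At least $\kappa$ points $\alpha\in R_{i,m}$ satisfy $\alpha\in A$ and $\alpha+\tau\notin C$. Indeed, if $m<3\kappa$, then every point of the row does. If $m\ge3\kappa$, then $R_{i,m}$ has at least $3\kappa$ points in $A$, while $R_{i,m+|\delta|}$ has at most $2\kappa$ points in $C$. For each such $\alpha$, the event that $\alpha\in G$ and $\alpha+\tau\notin G$ has probability at least $\rho(1-\rho)\ge\rho/2$. So the shift is a repetition with probability at most $e^{-\rho\kappa/2}\le\exp(-d^{1/10}/2)$. There are at most $3d^3$ shifts, so this case contributes $o(1)$.

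For large $d$ the expectation of $r(G)$ is therefore at most $7d^{9/5}$. By Markov's inequality, $r(G)\le14d^{9/5}$ with probability at least $1/2$. Some $G$ satisfies both this bound and \eqref{E:large}, and for large $d$ the two imply \eqref{E:s}.
\end{proof}

\section{$\Bqn$ has dimension $q(n-1)-1$}\label{S:main}

\begin{theorem}\label{T:main}
There are absolute constants $c>0$ and $n_0$ with the following property. For every algebraically closed field $k$, every $q\ge3$ and every $n\ge n_0$, we have $\dim\Bqn=q(n-1)-1$. Moreover, $\Bqn$ has at least $n^{cn^{1/3}}$ irreducible components of this dimension whose general members have pairwise distinct Hilbert functions.
\end{theorem}

\begin{proof}
By \eqref{E:bounds}, Corollary~\ref{C:taut} and Lemma~\ref{L:embed}, it suffices to find taut sets of $n$ points in $\bA^3$ with at least $n^{cn^{1/3}}$ different $h$-vectors.

Let $d$ be large, and take $G$ and $s$ from Proposition~\ref{P:pattern}. Put
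\[
b_0=\lceil d/3\rceil,\qquad b_1=\lfloor4d/9\rfloor,\qquad\ell=\lfloor d/100\rfloor .
\]
Each $\alpha\in G$ has two coordinates with sum at least $9d/10>2b_1$. So $G$ is disjoint from the cube $Q=\{0,\dots,b_1\}^3$. For $0\le i\le4\ell$ consider the square
\[
\Sigma_i=\{(\gamma_1,\gamma_2):b_0+i\le\gamma_1,\gamma_2\le b_1\}.
\]
It has at least $d/20$ points on each side. For $1\le j\le2\ell$ choose a set $\Lambda_j$ with $\Sigma_{2j}\subset\Lambda_j\subset\Sigma_{2j-1}$, and form the \emph{layer}
\[
E_j=\{(\gamma_1,\gamma_2,\,d+j-\gamma_1-\gamma_2):(\gamma_1,\gamma_2)\in\Lambda_j\}.
\]
The third coordinate is positive and at most $d/3$, so $E_j\subset Q$. Let $\gamma\in E_j$ and $i\in\{1,2,3\}$. If $j\ge2$, then the first two coordinates of $\gamma-e_i$ lie in $\Sigma_{2j-2}\subset\Lambda_{j-1}$, so $\gamma-e_i\in E_{j-1}$. If $j=1$, then $\gamma-e_i\in Q\cap\Delta\subset D_G$. Hence every set
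\begin{equation}\label{E:D}
D=D_G\cup E_1\cup\dots\cup E_{j-1}\cup E',\qquad E'\subset E_j,
\end{equation}
is a staircase that contains $D_G$ and is disjoint from $G$. By Proposition~\ref{P:general} it yields a taut set $Z$ of $|D|+s$ points.

We use only the sets \eqref{E:D} with $j>\ell$. For these, $h_Z(d+i)=|\Lambda_i|$ for $1\le i\le\ell$. Since $|\Sigma_{2i-1}\setminus\Sigma_{2i}|\ge d/20$, there are at least $(d/20)^\ell$ possible sequences $(|\Lambda_1|,\dots,|\Lambda_\ell|)$. Put
\[
m_d=\binom{d+3}{3}+s+\sum_{i=1}^{\ell}|\Sigma_{2i-1}| .
\]
For any choice of $\Lambda_1,\dots,\Lambda_\ell$, the number $|D_G\cup E_1\cup\dots\cup E_\ell|+s$ lies between $m_d-O(d^2)$ and $m_d$. The remaining layers contain at least $\ell(d/20)^2$ points, which can be added one at a time. So there is an absolute constant $\eta>0$ such that, for large $d$, every integer
\[
n\in[m_d,\ m_d+\eta d^3]
\]
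is the cardinality of taut sets with at least $(d/20)^\ell$ different $h$-vectors.

Finally, $m_d=c_0d^3+O(d^2)$ for an absolute constant $c_0>0$, so $m_{d+1}-m_d=O(d^2)$. The intervals above therefore cover all large integers $n$, with $d$ of the order of $n^{1/3}$. Then $(d/20)^\ell\ge n^{cn^{1/3}}$ for a suitable absolute constant $c>0$. None of these estimates involves $k$ or $q$.
\end{proof}

\begin{remark}
If we take $D=D_G$ in Proposition~\ref{P:general}, then every ideal with Hilbert function $h_Z$ lies between $\fm^{d+1}$ and $\fm^d$. So for infinitely many $n$, the variety $\mathcal B_{3,n}$ has a component of dimension $3n-4$ that consists of homogeneous ideals, as in the example of length $96$ in \cite{E}.
\end{remark}

\section{The Hilbert--Chow morphism has many exceptional divisors}\label{S:consequences}

In this section $q\ge3$ and $n\ge n_0$, and $c$ is the constant of Theorem~\ref{T:main}. We first return to matrices. The regular nilpotent tuples form a family of dimension $n^2-n+(q-1)(n-1)$. Proposition~\ref{P:matrices} and Theorem~\ref{T:main} show that this falls short of $\dim\Nsm$ by exactly $n-2$.

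\begin{corollary}
The variety $\Nsm$ has dimension $n^2+(q-1)n-q-1$, and it has at least $n^{cn^{1/3}}$ irreducible components of this dimension.
\end{corollary}

\begin{corollary}\label{C:class}
Let $\widetilde{\mathcal H}_{q,n}$ be the normalization of $\Hqn$. The Hilbert--Chow morphism $\widetilde{\mathcal H}_{q,n}\to\Sym^n\bA^q$ contracts at least $n^{cn^{1/3}}$ prime divisors onto the small diagonal. Their classes are linearly independent in the divisor class group of $\widetilde{\mathcal H}_{q,n}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main}, $\Hqn$ has at least $n^{cn^{1/3}}$ punctual divisors, each mapping onto the small diagonal. Choose a prime divisor of $\widetilde{\mathcal H}_{q,n}$ over each of them. Suppose that a linear combination of these is the divisor of a rational function $g$. The morphism to the normal variety $\Sym^n\bA^q$ is proper and birational, and the small diagonal has codimension at least two. So $g$ has no zeros or poles in codimension one on $\Sym^n\bA^q$. It is then a unit, and the linear combination is zero.
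\end{proof}

Let $\mathcal J$ be the ideal of $k[(\bA^q)^n]$ generated by the alternants $\det(f_i(p_j))$, where $f_1,\dots,f_n\in P$. For $q=2$ and $k=\bC$, Haiman \cite[Corollary~3.8.3]{H} proved that $\mathcal J^m$ is the intersection of the $m$th powers of the ideals of the diagonals $p_i=p_j$. So in that case the powers of $\mathcal J$ are described by $\binom n2$ valuations. Recall that the \emph{Rees valuations} of an ideal are those defined by the components of its zero locus on the normalized blow-up.

\begin{corollary}
The ideal $\mathcal J$ has at least $n^{cn^{1/3}}$ Rees valuations centred on the small diagonal of $(\bA^q)^n$.
\end{corollary}

\begin{proof}
For large $m$, the scheme $\Hilb^n\bA^q$ is locally closed in the Grassmannian of $n$-dimensional quotients of $P_{\le m}$, and $\mathcal J$ is generated by the alternants with $f_i\in P_{\le m}$. These alternants are the Pl\"ucker coordinates of the rational map $(\bA^q)^n\dashrightarrow\Hqn$. Since $\Hqn$ is proper over $\Sym^n\bA^q$, the blow-up of $\mathcal J$ is the closure of the graph of this map in $(\bA^q)^n\times_{\Sym^n\bA^q}\Hqn$. Its normalization is therefore finite and surjective over $\Hqn$. Over each punctual divisor lies a prime divisor that maps onto the small diagonal, and $\mathcal J$ vanishes along it.
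\end{proof}

\begin{remark}
It is shown in \cite[Section~1.3]{BJJM} that there is a continuous $n$-regular map $\bC^q\to\bC^N$ with $N=\dim\Bqn+n$. By Theorem~\ref{T:main} this number equals $(q+1)(n-1)$ for $q\ge3$ and $n\ge n_0$. So their general bound $(q+1)(n-1)$ cannot be lowered by a better estimate of $\dim\Bqn$.
\end{remark}

\begin{remark}
The constant $n_0$ given by our proof is effective but very large, and we do not determine the least possible value. We also leave open the dimension of the Gorenstein part of $\Bqn$. The method concerns only the smoothable component. It does not decide whether the full punctual Hilbert scheme of $\bA^3$ has a component of dimension less than $\dim\mathcal M_{3,n}$, a question recorded in \cite{J23}.
\end{remark}

\end{document}
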